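\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\bra}[1]{\left\langle #1 \right|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{The stability of atomic clocks under arbitrary feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fraas bounded the time variance of a stationary atomic clock with unbiased, memoryless feedback. For additive oscillator noise we prove a bound that holds for every feedback. The inverse Fisher information $1/F$ of the reference is replaced by $1/F_\kappa-\kappa$, where $F_\kappa$ is the Fisher information left after dephasing by the white component $\kappa$ of the noise. For every finite dimensional Hamiltonian reference and $\kappa>0$ this is strictly larger than $1/F$, and for white frequency noise it is the exact optimum. We also decide Fraas's conjecture on biased clocks. It holds for constant Fisher information and fails in general, and we give the valid general form.

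Finally, for $N$ periodically interrogated atoms and Brownian frequency noise, we find the optimal time variance in a joint limit $N,t\to\infty$, fringe hops included. It is proportional to $tN^{-2}(\log Nt)^{1/3}$, and we compute the constant.
\end{abstract}

\section{Introduction}

An atomic clock counts the periods of a noisy oscillator, and it keeps the oscillator on frequency by comparing it repeatedly with a quantum reference. The designer is free to choose the measurement and the rule that turns its outcomes into corrections. A limit on clock stability is fundamental only if it survives all such choices. This article derives limits of that kind and constructs clocks that reach them.

We first describe what is known, and then state the results.

\subsection{Known limits on clock stability}

Let the reference be interrogated in cycles of length $T$. At the end of a cycle it is in a state $\rho(x)$, where $x$ is the relative frequency error averaged over the cycle. The standard case is a \emph{Hamiltonian family}, $\rho(x)=\ee^{-iTxH}\rho\,\ee^{iTxH}$. We measure long time stability by
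$$
\D:=\liminf_{t\to\infty}\frac{\E[(t_{clock}-t)^2]}{t},\qquad t\in T\mathbb{N}.
$$

In the model of Fraas \cite{Fraas}, an estimate $\hat x$ is produced from the last cycle alone and is subtracted from the frequency. His main theorem assumes that the clock is stationary, that the noise is a Markovian martingale, and that $\E[\hat x|x]=(1-\zeta)x$ for all $x\in\mathbb{R}$, with $|\zeta|<1$. It states that
\begin{equation}
\label{old}
\D\geq T\,\E\Big[\frac1F\Big]+T\sigma^2_{LO}\frac{\beta}{(1-\zeta)^2}.
\end{equation}
Here $F$ is the quantum Fisher information of $\rho(x)$, and $\beta\sigma_{LO}^2$ is the variance that the free oscillator frequency gains in one cycle.

The unbiasedness condition excludes every finite ensemble of atoms, because $\rho(x)$ is then periodic. Two problems were left open in \cite{Fraas}. The first is a conjecture that the condition can be dropped. In its precise form, it asserts $\D\geq T/\tilde F$ for a noiseless ergodic clock, with a particular average $\tilde F$ of $F$. It was proved there under detailed balance. The second problem is the behavior of $N$ atoms when $N$ and $t$ grow together.

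Arbitrary feedback is covered by the quantum Allan variance of Chabuda, Leroux and Demkowicz-Dobrza\'nski \cite{QAVAR}. This rigorous bound is defined by an operator equation on the tensor product of all cycles, and its long time behavior has been extracted numerically \cite{QAVAR,TN}. The bounds of waveform estimation \cite{TWC,BHW} are explicit. They are built on the Fisher information of the undephased probe, and so do not detect phase ambiguity.

For practical optimization, Leroux et al.\ \cite{Leroux}, Kaubruegger et al.\ \cite{Kaub} and Kielinski and Hammerer \cite{KH} describe one cycle by a Gaussian prior. They predict the stability from an effective measurement variance,
\begin{equation}
\label{eff}
\Big(\frac{1}{\mbox{posterior variance}}-\frac{1}{\mbox{prior variance}}\Big)^{-1}.
\end{equation}
This is an approximation to the closed loop, supported by simulations. Protocols close to Heisenberg scaling were proposed by Borregaard and S{\o}rensen \cite{BS} and by Kessler et al.\ \cite{Kessler}, with phase slips simulated or estimated for the protocol at hand. We are not aware of a matching lower bound that includes slips and holds for all feedback rules.

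\subsection{Setting and results}

We let the probe, the measurement and the correction depend on all earlier outcomes. The noise is additive, that is, the free oscillator is not influenced by the corrections. It need not be Markovian, Gaussian or stationary.

Suppose that the cycle averages of the noise contain an independent white Gaussian part of variance $\kappa\geq0$. Brownian frequency noise, for instance, has $\kappa=\sigma^2_{LO}/4$. Let $F_\kappa$ be the Fisher information of $\rho$ averaged over that part, and let $\bar F_\kappa$ be its mean along the operation of the clock. Our main result, Theorem~\ref{thm:main}, is that every clock with an unknown initial frequency offset obeys
\begin{equation}
\label{new}
\D\geq T\Big(\frac1{\bar F_\kappa}-\kappa\Big)+T\,v\,\chi^2 .
\end{equation}
Here $v$ is the frequency variance gained per cycle. The \emph{lag} $\chi$ is the regression coefficient of $(t_{clock}-t)/T$ on the change of the free frequency.

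For an unbiased clock, $v\chi^2$ equals $\sigma^2_{LO}\beta/(1-\zeta)^2$. For a Hamiltonian family, $1/F_\kappa-\kappa\geq1/F$. Hence for Hamiltonian families and additive noise, (\ref{new}) contains (\ref{old}) and removes all of its assumptions on the feedback. The gain in the first term can be large: for a GHZ state it is the factor $\ee^{\kappa F}-\kappa F$.

The bound is attained by Gaussian references for every $\chi$, and by all finite dimensional Hamiltonian references under white frequency noise. The least posterior variance for a Gaussian prior of variance $\kappa$ is $\kappa-\kappa^2F_\kappa$ \cite{MFD}. Thus (\ref{new}) also turns (\ref{eff}), with prior variance $\kappa$, into a rigorous bound.

Two features of (\ref{old}) are not reproduced. It allows the noise to depend on the corrected frequency, and for non-constant $F$ it contains $\E[1/F]$ rather than $1/\E[F]$. The second feature cannot extend to biased clocks. We prove that a noiseless stationary clock always has $\D\geq T/\E[F]$, and we give a two level example in which both $\D\geq T\,\E[1/F]$ and the conjectured $\D\geq T/\tilde F$ fail.

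Our last result, Theorem~\ref{thm:N}, concerns $N$ atoms of transition frequency $\omega$ and an oscillator whose relative frequency is a Brownian motion of variance $Dt$. Put $\tau=(\omega^2D)^{-1/3}$, and let $N\to\infty$ with $t/\tau\geq N^2$ and $\log(t/\tau)=o(N)$. The optimum over states, measurements, feedback and cycle length is
\begin{equation}
\label{introN}
\inf\E[(t_{clock}-t)^2]=(1+o(1))\,\frac{\pi^2\,t}{\omega^2N^2\tau}\left(\frac{4\log(Nt/\tau)}{\sqrt3\,\pi^2}\right)^{1/3}.
\end{equation}
For this noise, the benchmark that \cite{Fraas} derives from (\ref{old}) is of order $tN^{-4/3}$. General clocks therefore beat that benchmark, and (\ref{introN}) is the law that replaces it.

Sections~\ref{sec:noise} and \ref{sec:est} collect facts about noise and estimation. The model, the conjecture and the main theorem are treated in Section~\ref{sec:model}. Section~\ref{sec:sat} gives the cases of equality, Section~\ref{sec:opt} proves (\ref{introN}), and Section~\ref{sec:out} lists open questions. The following is assumed throughout.

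\begin{assumption}
Hilbert spaces are separable, outcome spaces are standard Borel, and all strategies are measurable. Families $\rho(x)$ are continuously differentiable in trace norm. The noise has finite second moments.
\end{assumption}

\section{Noise processes}
\label{sec:noise}

Let $z(t)$ be the relative frequency error of the free oscillator. We denote by $z_k$ its average over the $k$-th cycle $[(k-1)T,kT)$, and we put $W_n:=z_n-z_1$.

\begin{definition}[White component]
\label{def:white}
The noise has a white component $\kappa\geq0$ if, possibly on a larger probability space,
$$
z_k=\theta+b_k+w_k,
$$
where $\theta$, the sequence $b=(b_k)$ and the sequence $(w_k)$ are independent, the offset $\theta$ has a continuous density, and the $w_k$ are i.i.d.\ $\mathcal{N}(0,\kappa)$.
\end{definition}

The sequence $b$ is arbitrary, so any noise with such an offset has a white component $0$. Some uncertainty about the offset is necessary, since a perfect oscillator needs no reference. If $(z_k-\theta)$ is Gaussian, any $\kappa$ that bounds its covariance matrices from below is admissible.

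\begin{example}[Additive martingale noise]
\label{exa:add}
Let $\theta=z(0)$ have a continuous density. Let the increments of $z$ in successive cycles be i.i.d.\ copies of a martingale $(M_s)_{0\le s\leq T}$, $M_0=0$, independent of $\theta$. With $\xi=M_T$ and $\eta=T^{-1}\int_0^TM_s\dd s$ we have
$$
z_k=\theta+\sum_{j<k}\xi_j+\eta_k .
$$
The constants of \cite{Fraas} are given by
$$
\E[\eta^2]=\sigma^2_{LO},\qquad \E[\xi\eta]=\frac{\alpha+2}{2}\sigma^2_{LO},\qquad \E[\xi^2]=\beta\sigma^2_{LO},
$$
and $\E[W_n^2]/n\to\beta\sigma^2_{LO}$. If $M$ is Gaussian, the part of $\eta_k$ orthogonal to $\xi_k$ can serve as $w_k$. This gives
$$
\kappa=\sigma^2_{LO}\Big(1-\frac{(\alpha+2)^2}{4\beta}\Big).
$$
For Brownian motion $\alpha=1$, $\beta=3$ and $\kappa=\sigma^2_{LO}/4$.
\end{example}

In Section~\ref{sec:opt} we need finer information on the case in which $z$ is a standard Brownian motion. Put $d_k:=T(z_k-z_{k-1})$, with $z_0:=0$. By Brownian scaling,
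\begin{equation}
\label{hat}
d_k=T^{3/2}\int_0^\infty\Lambda_k\,\dd B,\qquad \Lambda_k(s):=\max(0,\,1-|s-k+1|),
\end{equation}
for a standard Brownian motion $B$. The covariance matrix of $d$ is $T^3\Sigma$, where $\Sigma$ is tridiagonal with $\Sigma_{11}=1/3$, $\Sigma_{kk}=2/3$ for $k>1$, and $\Sigma_{k,k+1}=1/6$. In particular $1/6\leq\Sigma\leq1$. For a finite set $J$ of indices, let $\Sigma_J$ be the corresponding submatrix and $\|a\|_J^2:=(a,\Sigma_J^{-1}a)$.

\begin{lemma}
\label{lem:sqrt3}
For every $\varepsilon\in(0,1)$ there is an integer $R\geq1$ with the following properties.
\begin{enumerate}
\item[(a)] Let $k\geq1$ and $J=\{j\geq1:|j-k|\leq R\}$. Every $m\in\mathbb{Z}^J$ with $m_k\neq0$ has $\|m\|_J^2\geq(1-\varepsilon/2)\sqrt3$.
\item[(b)] For $k>R$ there are functions $f_k$, supported in $[k-1-R,k-1+R]$, such that $\int f_k\Lambda_j=\delta_{jk}$ for all $j$. The number $Q=\int f_k^2$ does not depend on $k$, and $Q\leq(1+\varepsilon)\sqrt3$.
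\end{enumerate}
\end{lemma}
{\em Proof:} The number $r=2-\sqrt3$ satisfies $(1-r+r^2)/(1-r^2)=\sqrt3/2$.

(a) If $|m|^2\geq2$, the claim follows from $\Sigma_J\leq1$. Otherwise $\pm m$ is the $k$-th unit vector. With $a_j=(-r)^{|j-k|}$, the Cauchy-Schwarz inequality gives $1\leq\|m\|_J^2\,(a,\Sigma_Ja)$. The functions $\Lambda_j$ with $j\leq0$ vanish on $[0,\infty)$, and hence
$$
(a,\Sigma_Ja)\leq\int_{\mathbb{R}}\Big(\sum_{|j|\leq R}(-r)^{|j|}\Lambda_j\Big)^2\;\xrightarrow[R\to\infty]{}\;\frac23\,\frac{1-r+r^2}{1-r^2}=\frac1{\sqrt3}.
$$

(b) Put $A_j=(-r)^j/2$ for $0\leq j<R$, and $A_j=0$ for $j\geq R$. Let $f$ be the even function that is affine on each $(j,j+1)$, $j\geq0$, with
$$
\int_j^{j+1}f(s)(j+1-s)\,\dd s=A_j,\qquad\int_j^{j+1}f(s)(s-j)\,\dd s=-A_{j+1}.
$$
Its integral against the hat function centered at $0$ is $1$, and against every other hat function it is $0$. Inverting the Gram matrix of $1-s$ and $s$ on $[0,1]$ gives
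$$
\int f^2=8\sum_{j\geq0}(A_j^2+A_jA_{j+1}+A_{j+1}^2)\;\xrightarrow[R\to\infty]{}\;2\,\frac{1-r+r^2}{1-r^2}=\sqrt3 .
$$
Take $f_k(s)=f(s-k+1)$. \hfill$\square$

\section{Quantum estimation with a Gaussian prior}
\label{sec:est}

A POVM $\Pi$ turns a family $\rho(x)$ into probability densities $p(u|x)$ with respect to the measure $\tr(\rho_*\Pi(\dd u))$, where $\rho_*$ is any faithful state. The map $x\mapsto p(\cdot|x)$ is continuously differentiable in $L^1$, so we may take $p(u|\cdot)$ to be locally absolutely continuous. The score $\partial_x\log p(u|x)$ has mean zero. The quantum Fisher information $F(x)$ is the supremum of its variance over all POVMs. In finite dimension the supremum equals $\tr(\rho X^2)$, where $\partial_x\rho=\frac12\{X,\rho\}$, and it is attained by measuring $X$ \cite{BC}.

\begin{definition}[Dephased family]
For $w\sim\mathcal{N}(0,\kappa)$ we put $\rho_\kappa(m):=\E[\rho(m+w)]$. The Fisher information of this family is denoted by $F_\kappa(m)$, and its outcome densities by $p_\kappa(u|m)$.
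\end{definition}

For a Hamiltonian family, $F$ and $F_\kappa$ are constant. If $u$ is obtained by measuring $\rho(m+w)$, differentiation of the Gaussian kernel gives
\begin{equation}
\label{tweedie}
\E[w|u]=\kappa\,\partial_m\log p_\kappa(u|m).
\end{equation}

The inequality in the next lemma is known \cite{Escher,Mac}. We derive it by Blachman's argument \cite{Blachman} in order to see when it is strict.

\begin{lemma}
\label{lem:stam}
A Hamiltonian family with $0<F<\infty$ satisfies $1/F_\kappa-\kappa\geq1/F$. The inequality is strict if $\kappa>0$ and the dimension is finite.
\end{lemma}
{\em Proof:} Fix a POVM and take $m=0$. Let $s=\partial_w\log p(u|w)$, and let $\ell$ be the score of $p_\kappa$. Then $\ell=\E[s|u]$. Together with (\ref{tweedie}) this gives $\ell=\E[Y|u]$, where $Y=(s+Fw)/(1+\kappa F)$. Since $\E[s|w]=0$,
$$
\E[\ell^2]\leq\E[Y^2]\leq\frac{F}{1+\kappa F},
$$
which is the inequality.

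In finite dimension, take a POVM with finitely many outcomes that attains $F_\kappa$. Equality would make $s+Fw$ a function of $u$. Each of the analytic functions $p(u|\cdot)$ would then be Gaussian or zero. Finitely many such functions cannot sum to one. \hfill$\square$

\begin{example}[GHZ state]
Dephasing multiplies the coherence of a GHZ state by $\ee^{-\kappa F/2}$. Hence $F_\kappa=F\ee^{-\kappa F}$ and $1/F_\kappa-\kappa=(\ee^{\kappa F}-\kappa F)/F$.
\end{example}

We also need the $\pi$-corrected Heisenberg limit of G\'orecki et al.\ \cite{Gorecki}, for Gaussian priors that shrink with $N$. The proof adapts their reduction to a particle in a box.

\begin{lemma}
\label{lem:pi}
Let $H$ have spectrum in $\{0,\dots,N\}$ and let $\varphi\sim\mathcal{N}(0,\sigma^2)$. Let $\hat\varphi$ be the real outcome of a measurement on $\ee^{-i\varphi H}\rho\,\ee^{i\varphi H}$. As $N\sigma\to\infty$,
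$$
\E[(\varphi-\hat\varphi)^2]\geq(1-o(1))\,\pi^2/N^2,
$$
uniformly in the state and the measurement.
\end{lemma}
{\em Proof:} Assume that the error is finite. Purify $\rho$ to a vector $\psi$. By Naimark's theorem, the measurement is an isometry $V$ followed by the measurement of a self-adjoint operator $A$. Let $a$ be the square root of the prior density, and put
$$
f(p)=\frac{1}{\sqrt{2\pi}}\int \ee^{ip(\varphi-A)}a(\varphi)\,V\ee^{-i\varphi H}\psi\;\dd\varphi .
$$
Plancherel's theorem gives $\|f'\|_2^2=\E[(\varphi-\hat\varphi)^2]$.

Expanding $\psi$ in eigenvectors of $H$ shows that $\|f(p)\|^2$ is a mixture of normal densities with variance $1/(4\sigma^2)$ and means in $[0,N]$. Its mass outside $[-K,N+K]$ is therefore at most $\delta=(2\sigma K)^{-2}$. Let $g$ be the piecewise linear cutoff that equals $1$ on this interval and $0$ outside $[-2K,N+2K]$. By Wirtinger's inequality,
$$
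\frac{\pi\sqrt{1-\delta}}{N+4K}\leq\|(gf)'\|_2\leq\|f'\|_2+\frac{\sqrt\delta}{K}.
$$
Now choose $K=N(N\sigma)^{-1/4}$. \hfill$\square$

\section{Clocks with arbitrary feedback}
\label{sec:model}

\begin{definition}[Clock]
A clock prescribes for each cycle $k$ a correction $c_k\in\mathbb{R}$, a family $\rho(\cdot)$ and a POVM $\Pi$, as functions of the earlier outcomes $u_1,\dots,u_{k-1}$. The corrected frequency error is $x_k=z_k-c_k$. Given the noise and the earlier outcomes, $u_k$ has the distribution $\tr(\rho(x_k)\Pi(\dd u))$. At $t=nT$ the clock time is given by
$$
t_{clock}-t=TS_n,\qquad S_n:=x_1+\dots+x_n .
$$
\end{definition}

The clocks of \cite{Fraas} with additive noise are those with a fixed family, a fixed POVM on $\mathbb{R}$, and the rule $c_1=0$, $c_{k+1}=c_k+u_k$.

We first prove a bound for finite times. Suppose that
\begin{equation}
\label{dec}
z_k=\theta h_k+b_k+w_k,
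\end{equation}
where the $h_k$ are real numbers, $\theta$, $b$ and $w$ are independent, and the $w_k$ are i.i.d.\ $\mathcal{N}(0,\kappa)$. Fix $n$, and let $\G$ be the sigma algebra generated by $\theta$, $b$ and $u_1,\dots,u_n$. Put
$$
m_k:=x_k-w_k=\theta h_k+b_k-c_k,\qquad \ell_k:=\partial_m\log p^{(k)}_\kappa(u_k|m_k),\qquad j_k:=\E[\ell_k^2],
$$
where $p^{(k)}$ denotes the outcome densities of cycle $k$. Given $\theta$ and $b$, the joint density of the $w_k$ and the $u_k$ is
\begin{equation}
\label{product}
\prod_{k=1}^n\gamma_\kappa(w_k)\,p^{(k)}(u_k|m_k+w_k).
\end{equation}
Here $\gamma_\kappa$ is the normal density, read as a point mass if $\kappa=0$.

Once the outcomes are fixed, $m_k$ and $p^{(k)}$ do not depend on $w$. Consequently, \emph{the $w_k$ are independent given $\G$, whatever the feedback}, and $\E[w_k|\G]=\kappa\ell_k$ by (\ref{tweedie}). Splitting off a white part to obtain a product measure is a device familiar from spin systems \cite{BB}. We combine it with the van Trees argument \cite{GL}.

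\begin{proposition}[Finite time bound]
\label{prop:finite}
Assume (\ref{dec}). Let $\theta$ have a $C^1$ density $q$ with $I=\int q'^2/q<\infty$, and let all $j_k$ be finite. Then for every square integrable function $g$ of $b$,
\begin{equation}
\label{finite}
\E[(S_n-g)^2]\geq\kappa\sum_{k=1}^n(1-\kappa j_k)+\frac{\big(\sum_{k=1}^nh_k(1-\kappa j_k)\big)^2}{I+\sum_{k=1}^nh_k^2j_k}.
\end{equation}
\end{proposition}
{\em Proof:} We may assume that the left side is finite. Then $Y:=\sum_km_k-g$ is square integrable and $\G$-measurable. By conditional independence,
\begin{equation}
\label{split}
\E[(S_n-g)^2]=\sum_k\E[\Var(w_k|\G)]+\E\Big[\Big(Y+\kappa\sum_k\ell_k\Big)^2\Big].
\end{equation}
Since $\E[\Var(w_k|\G)]=\kappa-\kappa^2j_k$, the first sum is the first term of (\ref{finite}).

Given $b$, the density of $(\theta,u_1,\dots,u_n)$ is $\mathcal{L}=q(\theta)\prod_kp^{(k)}_\kappa(u_k|m_k)$. Its logarithmic derivative in $\theta$ is
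$$
\Xi=\frac{q'(\theta)}{q(\theta)}+\sum_kh_k\ell_k .
$$
Each $\ell_k$ has mean zero given $\theta,b,u_1,\dots,u_{k-1}$. The summands of $\Xi$ are thus orthogonal, and
$$
\E[\Xi^2]=I+\sum_kh_k^2j_k,\qquad \E[\ell_k\Xi]=h_kj_k .
$$

For almost every $(b,u)$, the function $\theta\mapsto Y\mathcal{L}$ is locally absolutely continuous and integrable. Its derivative $(\sum_kh_k+Y\Xi)\mathcal{L}$ is integrable as well, so the derivative integrates to zero. Hence $\E[Y\Xi]=-\sum_kh_k$, and
$$
\E\Big[\Big(Y+\kappa\sum_k\ell_k\Big)\Xi\Big]=-\sum_kh_k(1-\kappa j_k).
$$
The Cauchy-Schwarz inequality now bounds the last term of (\ref{split}). \hfill$\square$

\medskip
By the definition of the quantum Fisher information, $j_k\leq\E[F_\kappa(m_k)]$, where $F_\kappa$ refers to the family used in cycle $k$. For a noise with white component $\kappa$ we therefore define
$$
\bar F_\kappa:=\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\E[F_\kappa(x_k-w_k)].
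$$
For a fixed Hamiltonian family this is the constant $F_\kappa$.

\begin{corollary}
\label{cor:long}
Let the noise have a white component $\kappa$. For every clock and all square integrable functions $g_n$ of $b$,
$$
\liminf_{n\to\infty}\frac1n\E[(S_n-g_n)^2]\geq\frac1{\bar F_\kappa}-\kappa .
$$
\end{corollary}
{\em Proof:} We may assume $\bar F_\kappa<\infty$. Let $q$ be the density of $\theta$, and let $0<\lambda<1$. Approximate $\sqrt q$ from below by smooth non-negative functions of compact support. This produces a smooth density $q_0$ with finite $I$ and $\lambda q_0\leq q$.

Run the same clock with $\theta$ distributed according to $q_0$. The expectation of any non-negative quantity grows at most by the factor $1/\lambda$. In particular, $J_n=\sum_{k\le n}j_k$ computed under $q_0$ satisfies $\limsup J_n/n\leq\bar F_\kappa/\lambda$. For $h_k=1$, the right side of (\ref{finite}) equals
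$$
\frac{(n+\kappa I)^2}{I+J_n}-\kappa(n+\kappa I).
$$
The lower limit under $q$ is therefore at least $\lambda(\lambda/\bar F_\kappa-\kappa)$. Let $\lambda\to1$. \hfill$\square$

\subsection{A noiseless oscillator}

Without noise, the model of \cite{Fraas} is the Markov chain
\begin{equation}
\label{chain}
x_{n+1}=x_n-u_n,\qquad u_n\sim\tr(\rho(x_n)\Pi(\dd u)).
\end{equation}
For a stationary density $q$ with mean $\mu$ and variance $\sigma^2$, define
$$
\tilde q(x)=\frac1{\sigma^2}\int_x^\infty(s-\mu)q(s)\,\dd s,\qquad\tilde F=\int F\,\frac{\tilde q^2}{q}.
$$
The conjecture of \cite[Section 5.1]{Fraas} is that $\D\geq T/\tilde F$ whenever $\mu=0$ and the transfer operator has a spectral gap. The latter means that $1$ is a simple eigenvalue and that the rest of the spectrum lies in a disc of radius less than one. We work in $L^2(q)$, the space used there for the reversible case.

\begin{thm}[Biased clock without noise]
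\label{thm:conj}
Every stationary solution of (\ref{chain}) with a continuous density $q$ satisfies
$$
\D\geq\frac{T}{\int Fq}.
$$
In particular, $\D\geq T/\tilde F$ if $F$ is constant or if $q$ is Gaussian.
\end{thm}
{\em Proof:} Apply Corollary~\ref{cor:long} with $\theta=x_1$ and $b=w=g_n=0$. For the second claim, note that $\tilde q$ is a probability density, so $\int\tilde q^2/q\geq1$. For Gaussian $q$ we have $\tilde q=q$. \hfill$\square$

\medskip
Neither reversibility nor a gap was needed. For general $F$, however, the weight $\tilde q^2/q$ is too small near the edge of the stationary distribution, and an irreversible clock can collect all its information there.

\begin{proposition}
\label{prop:counter}
For every $\varepsilon>0$ there are a smooth family of qubit states and a POVM such that (\ref{chain}) has a smooth stationary density of zero mean and a spectral gap, while $\D\leq\varepsilon T/\tilde F<\infty$ and $\E[1/F]=\infty$.
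\end{proposition}
{\em Proof:} Fix a smooth probability density $g$ that is positive exactly on $(1,2)$. Fix a smooth function $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. For $L\geq6$ take
$$
\ket{\psi_x}=\cos\vartheta(x)\ket0+\sin\vartheta(x)\ket1,\qquad
\Pi(\dd u)=\big(g(-u)\ket0\!\bra0+g(L-u)\ket1\!\bra1\big)\dd u .
$$
Then $F=4\vartheta'^2$ is supported in $[0,1]$. The chain is a sawtooth,
$$
x_{n+1}=x_n+G_n-L\,\mathbf{1}[U_n<\sin^2\vartheta(x_n)],
$$
where $G_n\sim g$, $U_n$ is uniform on $(0,1)$, and all these variables are independent. It leaves $[1-L,3]$ invariant. Below, $C$ denotes constants independent of $L$.

{\em The gap.} Let $a_n\in(1-L,1]$ be the representative of $x_n$ modulo $L$. It is a random walk on a circle, with steps $G_n$. Whenever $a_n\in(3-L,1)$ we have $x_n=a_n$. After a fixed number of steps larger than $L$, the transition density of the walk is bounded below. So $x_n$ satisfies Doeblin's condition on $[1-L,3]$. It has a unique stationary law $q$, and the powers of its transfer operator converge exponentially in the operator norm of $L^\infty(q)$. Interpolation with the trivial bound in $L^1(q)$ gives the gap in $L^2(q)$.

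{\em The average $\tilde F$.} The law $q$ is a convolution with $g$, and hence is smooth. Modulo $L$ it is uniform, so $q\leq1/L$, with equality on $(3-L,1)$. This implies $\E[1/F]=\infty$ and $\sigma^2\geq L^2/12$. For $x\in[0,1]$ we get $0<\tilde q(x)\leq3(L+2)/(L\sigma^2)\leq48/L^2$. Therefore $0<\tilde F\leq CL^{-3}$.

{\em The clock time.} Considering the cases $x_n\leq1$ and $x_n>1$ separately, we find
$$
x_{n+1}=a_n+G_n-L\,\mathbf{1}[U_n<\sin^2\vartheta(a_n)].
$$
Put $f(a)=a-L\sin^2\vartheta(a)$, so that $|f|\leq L$ on $(1-L,1]$. After centering, $\sum_nx_{n+1}$ differs from $\sum_nf(a_n)$ by a martingale with increments bounded by $L+1$. Let $\lambda(p)=\E[\ee^{ipG_1}]$, and let $\hat f_j$ be the Fourier coefficients of $f$ on the circle. Then
$$
\lim_{n\to\infty}\frac1n\Var\sum_{k=1}^nf(a_k)=\sum_{j\neq0}|\hat f_j|^2\,\frac{1-|\lambda(2\pi j/L)|^2}{|1-\lambda(2\pi j/L)|^2}.
$$
The function $(1-|\lambda|^2)/|1-\lambda|^2$ is continuous for $p\neq0$. It tends to $1$ at infinity and to $\Var(G_1)/\E[G_1]^2$ at zero, so it is bounded. By Parseval's identity the sum is at most $CL^2$.

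Finally, replace $\rho(x)$ by $\rho(x+\mu)$. This centers the chain without changing $\tilde F$. We obtain $\D\leq CTL^2$, and so $\D\tilde F\leq CT/L$. \hfill$\square$

\subsection{A noisy oscillator}

A general clock has no gain parameter. Its place is taken by the following quantity.

\begin{definition}[Lag]
Suppose that $\E[W_n^2]/n\to v\in(0,\infty)$. The lag of a clock is
$$
\chi:=\liminf_{n\to\infty}\frac{|\E[S_nW_n]|}{\E[W_n^2]},
$$
where the quotient is read as $+\infty$ if $S_n\notin L^2$. For all other noises we set $v\chi^2:=0$.
\end{definition}

\begin{proposition}
\label{prop:lag}
Consider the noise of Example~\ref{exa:add}, with $\beta\sigma^2_{LO}>0$, and the rule $c_1=0$, $c_{k+1}=c_k+u_k$. Suppose that $\int u\,\tr(\rho(x)\Pi(\dd u))=(1-\zeta)x$ with $|\zeta|<1$. Suppose also that $\sup_k\E[x_k^2]<\infty$, as is the case in a stationary state. Then $v=\beta\sigma^2_{LO}$ and $\chi=1/(1-\zeta)$.
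\end{proposition}
{\em Proof:} Conditioning on the noise and the earlier outcomes gives $\E[u_kW_n]=(1-\zeta)\E[x_kW_n]$. Summing over $k\leq n$, we get $\E[c_{n+1}W_n]=(1-\zeta)\E[S_nW_n]$. On the other hand,
$$
c_{n+1}-W_n=(z_{n+1}-z_n)+z_1-x_{n+1}
$$
is bounded in $L^2$. Hence $\E[c_{n+1}W_n]=\E[W_n^2]+O(\sqrt n)$. \hfill$\square$

\medskip
We come to the main theorem.

\begin{thm}
\label{thm:main}
Let the noise have a white component $\kappa\geq0$. Then every clock satisfies
\begin{equation}
\label{main}
\liminf_{t\to\infty}\frac{\E[(t_{clock}-t)^2]}{t}\geq T\Big(\frac1{\bar F_\kappa}-\kappa\Big)+T\,v\,\chi^2 .
\end{equation}
For a fixed Hamiltonian family with $0<F<\infty$, the first term is at least $T/F$. It is strictly larger if $\kappa>0$ and the dimension is finite. For the unbiased clocks of Proposition~\ref{prop:lag}, the second term equals $T\sigma^2_{LO}\beta/(1-\zeta)^2$.
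\end{thm}
{\em Proof:} The left side is $T\liminf\E[S_n^2]/n$. We may assume that it is finite, and we pass to a subsequence along which it is a limit. If $v\chi^2=0$, apply Corollary~\ref{cor:long} with $g_n=0$.

Otherwise put $W_n'=b_n-b_1$, and let $g_n$ be the orthogonal projection of $S_n$ onto the line spanned by $W'_n$. Then
$$
\frac1n\E[S_n^2]=\frac1n\E[(S_n-g_n)^2]+\frac{\E[S_nW_n']^2}{n\,\E[W_n'^2]}.
$$
As $g_n$ is a function of $b$, Corollary~\ref{cor:long} applies to the first term.

The difference $W_n-W_n'=w_n-w_1$ is bounded in $L^2$. Therefore $\E[W_n'^2]/n\to v$ and $\E[S_nW_n']=\E[S_nW_n]+O(\sqrt n)$. The lower limit of the second term is thus at least $v\chi^2$. The remaining claims are Lemma~\ref{lem:stam} and Proposition~\ref{prop:lag}. \hfill$\square$

\section{Families that saturate the bound}
\label{sec:sat}

Take the noise of Example~\ref{exa:add} and the Gaussian family of \cite[Section 6]{Fraas}. This is a Hamiltonian family, and a position measurement gives $u_k=x_k+e_k$ with independent errors $e_k\sim\mathcal{N}(0,1/F)$. The clock thus knows $\hat z_k=c_k+u_k=z_k+e_k$. Given $\chi_0\geq0$, define the corrections by $c_1=0$ and
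$$
c_1+\dots+c_n=\hat z_1+\dots+\hat z_{n-1}+(1-\chi_0)\hat z_{n-1},\qquad n\geq2 .
$$
Then $S_n=\chi_0W_n-\sum_{k<n}e_k$, up to a term bounded in $L^2$. It follows that $\chi=\chi_0$ and $\D=T/F+Tv\chi^2$.

So equality holds in (\ref{main}) for every value of the lag. In particular, feedback with memory can remove the second term altogether. This agrees with the role of the second integrator observed in \cite{Leroux}.

The first term is also optimal for references that are far from Gaussian.

\begin{thm}[White frequency noise]
\label{thm:white}
Consider a finite dimensional Hamiltonian family with $F>0$, and let $\kappa>0$. There is $\delta>0$ such that, for the noise $z_k=\theta+w_k$ with $|\theta|\leq\delta$, some clock has
$$
\D=T\Big(\frac1{F_\kappa}-\kappa\Big).
$$
\end{thm}
{\em Proof:} Dephasing multiplies the coherences of $\rho$ by non-zero numbers, so $F_\kappa>0$. Let $X$ solve $\partial_m\rho_\kappa(0)=\frac12\{X,\rho_\kappa(0)\}$. Then
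$$
\mu(m):=\tr(\rho_\kappa(m)X)/F_\kappa=m+O(m^2).
$$
Choose $\delta$ such that $\mu'\geq1/2$ on $[-\delta,\delta]$. Since $c_k$ is known, the clock can rotate the probe to $\rho(z_k-a_k)$, for any known $a_k$, and then measure $X/F_\kappa$. Let $u_k$ be the outcome.

Call the cycles $k=\lfloor j^{3/2}\rfloor$, $j\geq1$, pilot cycles, and use $a_k=0$ in them. Given $\theta$, their outcomes are bounded and i.i.d., with mean $\mu(\theta)$. Set $\hat\theta_1=0$. For $k>1$, let $\hat\theta_k\in[-\delta,\delta]$ be the point at which $\mu$ is closest to the average of the earlier pilot outcomes. The error $\epsilon_k=\theta-\hat\theta_k$ is then $O(k^{-1/3})$ in $L^4$.

In pilot cycles put $\hat z_k=\hat\theta_k$. Then $z_k-\hat z_k=\epsilon_k+w_k$. The sum of these terms over $k\leq n$ is $O(n^{1/3})$ in $L^2$.

In the other cycles use $a_k=\hat\theta_k$ and put $\hat z_k=\hat\theta_k+u_k$. Given $\theta$ and the past, $z_k-\hat z_k=\epsilon_k+w_k-u_k$ has mean $\epsilon_k-\mu(\epsilon_k)=O(\epsilon_k^2)$. These means also sum to $O(n^{1/3})$ in $L^2$. The conditional variance is a smooth function of $\epsilon_k$. By Gaussian integration by parts, its value at $\epsilon_k=0$ is
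$$
\kappa-2\kappa\mu'(0)+\frac1{F_\kappa}=\frac1{F_\kappa}-\kappa .
$$

Orthogonality of martingale increments now shows that $\sum_{k<n}(z_k-\hat z_k)$ has second moment $n(1/F_\kappa-\kappa)+o(n)$. With $c_1=0$ and $c_{k+1}=\hat z_k$, this sum equals $S_n-z_n$. \hfill$\square$

\section{The optimal interrogation time for $N$ atoms}
\label{sec:opt}

Let $z$ be a Brownian motion with $z(0)=0$. Measuring time in units of $\tau$ and the time error in units of $1/\omega$, we may assume that $\omega=D=1$. In each cycle the reference is $\rho(x)=\ee^{-iTxH}\rho\,\ee^{iTxH}$, where $H$ counts the excitations of $N$ two level atoms. The state $\rho$ may be chosen adaptively and may include ancillas.

Let $V(N,t)$ be the infimum of $\E[(t_{clock}-t)^2]$ over all such clocks and all cycle lengths $T=t/n$, $n\in\mathbb{N}$.

\begin{thm}
\label{thm:N}
Let $N\to\infty$ with $t\geq N^2$ and $\log t=o(N)$. Then
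$$
V(N,t)=(1+o(1))\frac{\pi^2t}{N^2T_*},\qquad T_*:=\left(\frac{\sqrt3\,\pi^2}{4\log(Nt)}\right)^{1/3}.
$$
\end{thm}

The value $T_*$ is the cycle length at which fringe hops begin to dominate. We locate it by a minimum distance argument, with side information for the converse, in the manner of Forney's analysis of sequence detection \cite{Forney}. The decoder is the usual nearest point rule for unwrapping a Gaussian vector (see, e.g., \cite{RO}), applied in a sliding window.

In both halves of the proof we fix $\varepsilon\in(0,1/2)$ and the corresponding $R$ of Lemma~\ref{lem:sqrt3}. Constants may depend on them. In terms of the variables (\ref{hat}),
\begin{equation}
\label{TS}
TS_n=\sum_{j=1}^n(n+1-j)\,d_j-T\sum_{k=1}^nc_k .
\end{equation}

{\em Proof of the lower bound:} We distinguish four ranges of $T$. The estimates are uniform within each range.

(i) $T\leq T_*/50$. Write $z(s)=\theta s/t+\mbox{(Brownian bridge)}$, where $\theta=z(t)$. Apply Proposition~\ref{prop:finite} with $\kappa=0$, $h_k=(k-\frac12)/n$ and $I=1/t$. Since $j_k\leq N^2T^2$, for large $N$ we get
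$$
\E[(TS_n)^2]\geq\frac{t^2/4}{1/t+tN^2T}\geq\frac{10\,t}{N^2T_*}>\frac{\pi^2t}{N^2T_*}.
$$

(ii) $T_*/50\leq T\leq(1+\varepsilon)T_*$. Use the variables $w_k$ of Example~\ref{exa:add}, for which $\kappa=T/12$, and put the rest of the noise into $b$. By (\ref{split}),
$$
\E[(TS_n)^2]\geq\sum_{k=1}^n\E[\Var(Tw_k|\G)].
$$
Given $b$ and the earlier outcomes, $Tw_k$ is a Gaussian phase of variance $T^3/12$ that acts on a known state. By (\ref{product}), $\E[Tw_k|\G]$ is then an estimate of this phase based on $u_k$. As $N^2T^3\to\infty$, Lemma~\ref{lem:pi} yields
$$
\E[(TS_n)^2]\geq(1-o(1))\frac{\pi^2n}{N^2}\geq\frac{1-o(1)}{1+\varepsilon}\,\frac{\pi^2t}{N^2T_*}.
$$

(iii) $(1+\varepsilon)T_*\leq T\leq\sqrt t$. For $1\leq i\leq n/(4R)$ put $k_i=2Ri$ and
$$
\theta_i=\frac{T^{3/2}}{Q}\int f_{k_i}\dd B,\qquad d_j'=d_j-\sum_i\delta_{jk_i}\theta_i .
$$
By Lemma~\ref{lem:sqrt3}(b), the $\theta_i$ are i.i.d.\ $\mathcal{N}(0,T^3/Q)$. They are uncorrelated with $d'$, and hence independent of it.

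The law of the outcomes depends on the noise only through $d$ modulo $2\pi$. Condition on $d'$, on all $\theta_i$ modulo $2\pi$, and on the outcomes. The $\theta_i$ remain independent, and each has the law it has given its own residue. Since $k_i\leq n/2$, Eq.~(\ref{TS}) implies
$$
\E[(TS_n)^2]\geq\Big\lfloor\frac n{4R}\Big\rfloor\frac{n^2}{4}\,\E[\Var(\theta_1\,|\,\theta_1\bmod2\pi)].
$$

Let $g$ be $2\pi$-periodic, and let $\gamma$ be the density of $\theta_1$. For $y>\pi$ we have $\gamma(y-2\pi)\geq\gamma(y)$, and therefore
$$
(y-g(y))^2\gamma(y)+(y-2\pi-g(y))^2\gamma(y-2\pi)\geq2\pi^2\gamma(y).
$$
Integrating over $y>\pi$ gives $\E[(\theta_1-g(\theta_1))^2]\geq\pi^2\Prob(\theta_1>\pi)$. So, for some $c>0$ and all $n\geq4R$,
\begin{equation}
\label{hop}
\E[(TS_n)^2]\geq c\,n^3\,\Prob(\theta_1>\pi).
\end{equation}

In the present range $n\geq\sqrt t$ and $\pi^2Q/(2T^3)\leq2(1+\varepsilon)^{-2}\log(Nt)$. Hence $\Prob(\theta_1>\pi)\geq(Nt)^{-2/(1+\varepsilon)}$ for large $N$. If $T\leq1$, then $n\geq t$, and the right side of (\ref{hop}) is at least $c\,tN^{-2}(Nt)^{2\varepsilon/(1+\varepsilon)}$. If $T\geq1$, the probability is bounded below, and the right side is at least a constant times $t^{3/2}$. Both expressions are of larger order than $t/(N^2T_*)$.

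(iv) $T\geq\sqrt t$. The contribution $\int_{t-T}^t(z(s)-z(t-T))\dd s$ of the last cycle is independent of the rest of $TS_n$. Its variance is $T^3/3\geq t^{3/2}/3$.

Letting $\varepsilon\to0$ proves the lower bound. \hfill$\square$

\medskip
{\em Proof of the upper bound:} Let $n=\lceil t/((1-\varepsilon)T_*)\rceil$ and $T=t/n$. Note that $n/N^2\geq1/T\to\infty$.

{\em The probe.} Put $M=\lfloor\varepsilon N\rfloor$ and $N'=N-M$. We start from the sine state \cite{BW}, described by
$$
P_0(\varphi)\propto\sum_{j=0}^{N'}\sin\frac{\pi(j+1)}{N'+2}\;\ee^{ij\varphi}.
$$
We normalize $P_0$ so that $|P_0|^2/2\pi$ is a probability density on $[-\pi,\pi]$. Under this density, the mean of $4\sin^2(\varphi/2)$ is $2-2\cos\frac{\pi}{N'+2}\leq\pi^2/N'^2$. To suppress the tails we pass to
$$
P(\varphi)=\sum_{j=0}^N\psi_j\ee^{ij\varphi}:=Z^{-1/2}P_0(\varphi)\Big(\frac{1+\ee^{i\varphi}}2\Big)^M,
$$
where $Z$ restores the normalization. Since $\cos^{2M}\geq1-M\sin^2$, we have $Z\geq1-M\pi^2/(4N'^2)$, which tends to $1$.

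Let $\ket j$ be the symmetric state with $j$ excitations. We prepare $\sum_j\psi_j\ket j$ and measure the POVM $\ket u\!\bra u\dd u/2\pi$ on the circle, where $\ket u=\sum_j\ee^{-iju}\ket j$. Then $u_k=Tx_k+e_k$ modulo $2\pi$. The errors $e_k\in[-\pi,\pi]$ are i.i.d., independent of the noise, and have the even density $|P|^2/2\pi$. For each fixed $\delta\in(0,\pi)$,
\begin{equation}
\label{tails}
\Prob(|e_k|>\delta)\leq Z^{-1}\cos^{2M}(\delta/2).
\end{equation}
This is exponentially small in $N$. As $\log t=o(N)$, it is eventually smaller than any given power of $1/(Nt)$. Combining (\ref{tails}) with $\E[4\sin^2(e_k/2)]\leq Z^{-1}\pi^2/N'^2$ and taking $\delta$ arbitrarily small, we get
\begin{equation}
\label{evar}
\E[e_k^2]\leq(1+o(1))\,\pi^2/N'^2 .
\end{equation}

{\em The decoder.} Put $e_0=0$ and $\tilde d_j=d_j+e_j-e_{j-1}$. After cycle $j$ the clock knows $\tilde d_j$ modulo $2\pi$, because $u_j+Tc_j$ equals $Tz_j+e_j$ modulo $2\pi$. Let $J=\{i\geq1:|i-j|\leq R\}$. After cycle $j+R$, the clock finds the vector of least norm $\|\cdot\|_J$ in $\tilde d_J+2\pi\mathbb{Z}^J$, which is almost surely unique. Let $\hat d_j$ be its $j$-th coordinate, and let $\Delta_j=\hat d_j-\tilde d_j$.

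If $\Delta_j\neq0$, then $\|\tilde d_J+2\pi m\|_J\leq\|\tilde d_J\|_J$ for some integer vector $m$ with $m_j\neq0$. The triangle inequality and Lemma~\ref{lem:sqrt3}(a) give
$$
\|\tilde d_J\|_J^2\geq\pi^2\|m\|_J^2\geq(1-\varepsilon/2)\sqrt3\,\pi^2 .
$$
For a sufficiently small fixed $\delta$, this leaves two possibilities. Either one of the at most $2R+2$ errors $e_i$ involved exceeds $\delta$ in modulus, or $\|d_J\|_J^2\geq(1-\varepsilon)\sqrt3\pi^2$. The variable $T^{-3}\|d_J\|_J^2$ is chi-squared with at most $2R+1$ degrees of freedom. Using $T\leq(1-\varepsilon)T_*$ and (\ref{tails}), we obtain
$$
\Prob(\Delta_j\neq0)\leq(Nt)^{-2/(1-\varepsilon)^2+o(1)},
$$
uniformly in $j$. The variable $\hat d_j$ is bounded by a constant, and each moment of $\tilde d_j$ is bounded. H\"older's inequality therefore gives, for large $N$,
\begin{equation}
\label{Delta}
\E[\Delta_j^2]\leq(Nt)^{-2/(1-\varepsilon)}.
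\end{equation}
By the symmetry $(d,e)\to(-d,-e)$ we have $\E[\Delta_j]=0$. Moreover, $\Delta_i$ and $\Delta_j$ are independent if $|i-j|>2R+1$.

{\em The feedback.} Define the corrections by
$$
T(c_1+\dots+c_k)=\sum_{1\le j<k-R}(k+1-j)\,\hat d_j .
$$
The right side uses only outcomes obtained before cycle $k$. Inserting this into (\ref{TS}) gives
$$
TS_n=-\sum_{j=1}^ne_j+\sum_{j=n-R}^n(n+1-j)\,\tilde d_j-\sum_{1\le j<n-R}(n+1-j)\,\Delta_j .
$$
The second sum is bounded in $L^2$. By (\ref{Delta}), the second moment of the third sum is at most
$$
(4R+3)\,n^3(Nt)^{-2/(1-\varepsilon)}=(4R+3)\,\frac n{N^2}\,T^{-2}(Nt)^{-2\varepsilon/(1-\varepsilon)}=o(n/N^2).
$$
The first sum is controlled by (\ref{evar}). Altogether,
$$
V(N,t)\leq(1+o(1))\frac{\pi^2n}{N'^2}=\frac{1+o(1)}{(1-\varepsilon)^3}\,\frac{\pi^2t}{N^2T_*}.
$$
Letting $\varepsilon\to0$ completes the proof. \hfill$\square$

\medskip
The derivation of (\ref{hop}) is valid for every $T$. For fixed $N$ and $T$, the time variance under Brownian noise thus grows at least like $t^3$, whatever the feedback. In that case $\D=\infty$, and the informative statements are the finite time bound (\ref{finite}) and Theorem~\ref{thm:N}.

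\section{Outlooks}
\label{sec:out}

We have bounded the stability of a clock without restricting its feedback, and we have identified three situations in which the optimum is known: Gaussian references, white frequency noise, and many atoms under Brownian noise.

For correlated noise and a small reference, the exact optimum remains open. The prior width used in (\ref{eff}) by \cite{Leroux,Kaub,KH} is the prediction error of the servo, which is in general larger than $\kappa$. Our argument does not show that this larger width gives a lower bound.

Theorem~\ref{thm:N} concerns one ensemble that is prepared anew in cycles of equal length. Several ensembles with different interrogation times can resolve each other's phase ambiguity \cite{RL,BS2}, and such clocks lie outside our model. It would be interesting to find the sharp law for them, and to extend the constant in (\ref{introN}) to flicker noise and to cycles with dead time.

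\end{document}
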